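\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}

\title[The sharp range of ill-posedness]
{The sharp range of ill-posedness for the full system of compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible Navier--Stokes equations for a heat-conducting ideal gas in $\R^d$, $d\ge3$, in the critical spaces
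$\dot B^{d/p}_{p,q}\times\dot B^{d/p-1}_{p,q}\times\dot B^{d/p-2}_{p,q}$, $1\le p,q\le\infty$.
We prove that norm inflation occurs if and only if $q>1$ or $p\ge d$.
For $q>1$ it is the density that grows: data which are small in the strongest space ($p=1$) produce a density which is large in $\dot B^0_{\infty,\infty}$.
This includes the Fujita--Kato regularity $\dot H^{d/2}\times\dot H^{d/2-1}\times\dot H^{d/2-2}$.
For $1<q<\infty$ we also give small data that have no non-vacuum solution in the natural class.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous, heat-conducting ideal gas in $\R^d$ is governed by
\begin{equation}\tag{cNS}\label{cNS}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla(\rho\theta)=\cL u,\\
&\partial_t(\rho\theta)+\dv(\rho\theta u)+\rho\theta\dv u-\kappa\Delta\theta=Q(u),\\
&(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),
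\end{aligned}\right.
\end{equation}
for the density $\rho>0$, the velocity $u$ and the temperature $\theta$. Here
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad
Q(u)=\frac\mu2\,|\nabla u+(\nabla u)^T|^2+\lambda(\dv u)^2,
\]
and $\mu$, $\nu:=2\mu+\lambda$ and $\kappa$ are positive constants.
We perturb a state of rest $(1,0,\bar\theta)$, where $\bar\theta\ge0$ is any constant.
Unless stated otherwise, $d\ge3$. The system is invariant under
\begin{equation}\label{scale}
(\rho,u,\theta)\mapsto(\rho,\alpha u,\alpha^2\theta)(\alpha^2t,\alpha x),\qquad\alpha>0,
\end{equation}
which changes $\bar\theta$ into $\alpha^2\bar\theta$.

\medskip\noindent
{\bf Definition} (Critical Besov spaces).
Let $\Delta_jf=\phi_j*f$, $j\in\Z$, be a radial Littlewood--Paley decomposition with
$\operatorname{supp}\widehat{\phi_j}\subset\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We set
\[
\|f\|_{\dot B^s_{p,q}}=\big\|\{2^{js}\|\Delta_jf\|_p\}_{j\in\Z}\big\|_{\ell^q},\qquad
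X_{p,q}=\dot B^{\frac dp}_{p,q}\times\dot B^{\frac dp-1}_{p,q}\times\dot B^{\frac dp-2}_{p,q}.
\]
These seminorms vanish on constants. The spaces $X_{p,q}$ increase with $p$ and $q$, and their norms are invariant under \eqref{scale} when $\alpha$ is a power of $2$.

\medskip\noindent
{\bf Definition} (Norm inflation).
A solution on $[0,T]$ is \emph{smooth} if $(\rho-1,u,\theta-\bar\theta)\in C([0,T];\cS)$ and $\inf\rho>0$.
\emph{Norm inflation occurs in $X_{p,q}$} if there are times $T_N\to0$ and smooth solutions $(\rho_N,u_N,\theta_N)$ on $[0,T_N]$ such that
\[
\|(\rho_N,u_N,\theta_N)(0)\|_{X_{p,q}}\to0,\qquad
\|(\rho_N,u_N,\theta_N)(T_N)\|_{X_{p,q}}\to\infty .
\]

We first review what is known in these spaces.

\medskip\noindent
{\bf A. Unique solvability.}
The local theory for \eqref{cNS} in critical spaces is due to Danchin \cite{Da01}.
Chikami--Danchin \cite{ChDa} obtained existence and uniqueness in $X_{p,1}$ for $1<p<d$.
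For the barotropic equations the corresponding range is $p<2d$; see \cite{Da14}.
These results take $q=1$, for which the density is bounded and the flow is Lipschitz.

\medskip\noindent
{\bf B. Ill-posedness.}
For $d=3$, Chen--Miao--Zhang \cite{CMZ} proved norm inflation in $X_{p,1}$ with $p>3$, and Aoki--Iwabuchi \cite{AI} reached the endpoint $X_{3,1}$.
For $d=2$, Iwabuchi--Ogawa \cite{IO21} proved ill-posedness for all $p$ and all $q<\infty$.
In these works the viscous heating $Q(u)$ transfers energy to low frequencies of the temperature.
The barotropic equations are ill-posed for $p\ge2d$ \cite{CMZ,IO22}.
Yu--Li \cite{YL} treated $X_{p,\infty}$, $d\ge2$, in a weaker sense: for a bounded sequence of data, $u_N(T_N)-u_N(0)$ does not tend to zero.
That failure of continuity in time is shared by the heat equation and involves no growth of the norm.
To our knowledge, no norm inflation was known for $d\ge3$ and $p<d$, and it was not known whether the solvability theory extends to some $q>1$.

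\medskip
Our main result decides every pair $(p,q)$.

\begin{thm}\label{T1}
Let $d\ge3$, $\bar\theta\ge0$ and $1\le p,q\le\infty$.
Norm inflation for \eqref{cNS} occurs in $X_{p,q}$ if and only if $q>1$ or $p\ge d$.
\end{thm}

The ill-posedness follows from two more precise statements. The first is the main new one.

\begin{thm}\label{T2}
There are times $T_N\to0$ and smooth solutions on $[0,T_N]$ with data $(\rho_{0,N},u_{0,N},\bar\theta)$ such that
\[
\|\rho_{0,N}-1\|_{\dot B^d_{1,1}}+\|u_{0,N}\|_{\dot B^{d-1}_{1,q}}\to0\ \text{ for every }q>1,\qquad
\|\rho_N(T_N)\|_{\dot B^0_{\infty,\infty}}\to\infty .
\]
If the last condition is replaced by $\rho_N(T_N,0)\to\infty$, or by $\rho_N(T_N,0)\to0$, then one can take $\rho_{0,N}\equiv1$.
\end{thm}

\begin{thm}\label{T3}
In each of the following cases there are times $T_N\to0$ and smooth solutions on $[0,T_N]$ with data $(1,u_{0,N},\bar\theta)$ having the stated properties.
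\begin{enumerate}
\item[(i)] For $d<p\le\infty$: $\|u_{0,N}\|_{\dot B^{d/p-1}_{p,1}}\to0$ and $\|\theta_N(T_N)\|_{\dot B^{-2}_{\infty,\infty}}\to\infty$.
\item[(ii)] For $1\le q<d/2$: $\|u_{0,N}\|_{\dot B^0_{d,1}}\to0$ and $\|\theta_N(T_N)\|_{\dot B^{-1}_{d,q}}\to\infty$.
\end{enumerate}
\end{thm}

For $q>1$ existence fails as well. We write $f\in\mathcal E^s_{p,q}(T)$ if $f=\sum_j\Delta_jf$ in the sense of distributions and
\[
\big\{2^{js}\|\Delta_jf\|_{L^\infty(0,T;L^p)}+2^{j(s+2)}\|\Delta_jf\|_{L^1(0,T;L^p)}\big\}_{j\in\Z}\in\ell^q .
\]
This is the regularity of the heat flow of a datum in $\dot B^s_{p,q}$.

\begin{thm}\label{T4}
Let $1<q<\infty$. There is a compactly supported $u_0\in\dot B^{d-1}_{1,q}$, smooth away from the origin and of arbitrarily small norm, with the following property.
For any $T>0$ and $1\le p<\infty$, \eqref{cNS} has no distributional solution on $[0,T)$ with data $(1,u_0,\bar\theta)$ such that
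\[
\begin{gathered}
\rho,\ 1/\rho\in L^\infty((0,T)\times\R^d),\qquad\theta\ge0,\\
\rho-1\in L^\infty(0,T;\dot B^{\frac dp}_{p,q}),\qquad
u\in\mathcal E^{\frac dp-1}_{p,q}(T),\qquad
\theta-\bar\theta\in\mathcal E^{\frac dp-2}_{p,q}(T).
\end{gathered}
\]
\end{thm}

\noindent{\bf Remark.}
\begin{enumerate}
\item The theorem of \cite{AI} is Theorem \ref{T3}(ii) with $d=3$, $q=1$, $\bar\theta=0$, and part (i) extends \cite{CMZ}.
We use the mechanism of those papers, and in (ii) the separated bumps of \cite{AI}.
The ``only if'' part of Theorem \ref{T1} is the a priori estimate of \cite{Da01}; we recall it for completeness.
\item Theorem \ref{T2} gives norm inflation in $\dot H^{d/p}_p\times\dot H^{d/p-1}_p\times\dot H^{d/p-2}_p$ for all $1<p<\infty$.
Since $\rho_{0,N}\to1$ uniformly, intersecting the space for the density with $L^\infty$ does not restore well-posedness.
\item Theorems \ref{T2} and \ref{T4} also hold for the barotropic equations, with any smooth pressure law and any $d\ge2$; see Appendix B.
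We do not treat the full system in dimension two.
\end{enumerate}

\medskip
The idea behind Theorem \ref{T2} is the following.
A radial velocity wave of critical size $L/K$ compresses the gas at the origin by a factor close to $e^{L/K}$ before it dissipates.
We superpose $K$ such waves at successive dyadic scales.
The $\ell^q$ norm of the sum is of order $LK^{1/q-1}$, while the total compression is $e^L$.
The density is then far from constant, so an expansion around the state of rest is not available.
However, it varies little from one scale to the next, and this suffices for parabolic regularity.
Accumulating a large deformation over many scales is an idea used by Bourgain--Li \cite{BL} for the Euler equations.
Radial solutions of \eqref{cNS} that cavitate at the origin, in self-similar form, were constructed by Germain--Iwabuchi \cite{GI}.
Theorem \ref{T4} rests on the effective viscous flux identity of Hoff \cite{Ho} and Lions \cite{Li}.

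\section{Preliminary}

We write $n=d/2$, $B^s=\dot B^s_{2,1}$, $B^s_\infty=\dot B^s_{2,\infty}$, $S_j=\sum_{k\le j-3}\Delta_k$, and
\[
\|f\|_{E^s(I)}=\|f\|_{L^\infty(I;B^s)}+\|f\|_{L^1(I;B^{s+2})},\qquad E^s_T=E^s([0,T]).
\]
By interpolation this norm controls that of $L^2(I;B^{s+1})$. Recall that $B^n\subset L^\infty$ and that $\cS\subset B^s$ for $s>-n$.
With
\[
b=1/\rho=1+a,\qquad\vt=\theta-\bar\theta,\qquad D_t=\partial_t+u\cdot\nabla,
\]
the system for smooth solutions becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&D_ta=b\dv u,\\
&D_tu-b\cL u=-\nabla\vt+(\bar\theta+\vt)\nabla\log b,\\
&D_t\vt-\kappa b\Delta\vt=b\,Q(u)-(\bar\theta+\vt)\dv u .
\end{aligned}\right.
\end{equation}

\begin{prop}[Classical local theory]\label{local}
If $a_0,u_0,\vt_0\in\cS$ and $\inf(1+a_0)>0$, then \eqref{sys} has a unique smooth solution on a maximal interval $[0,T^*)$.
If $T^*<\infty$, then $\|(b,1/b,u,\vt)(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
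\end{prop}

See \cite{Na,VH} for local existence and uniqueness. The criterion comes from the usual inequality
\[
\frac d{dt}\|(a,u,\vt)\|_{H^m}^2+c\|\nabla(u,\vt)\|_{H^m}^2\le C\|(a,u,\vt)\|_{H^m}^2,\qquad m>n+1,
\]
in which, by Moser's inequalities, $c$ and $C$ depend on the solution only through the above $W^{1,\infty}$ norm.
The pressure terms are absorbed by the dissipation, so no sign condition on $\theta$ is needed.
The energy estimate with polynomial weights propagates the Schwartz class.

We use the following standard estimates for Schwartz functions; see \cite[Chapters 2 and 3]{BCD}.
If $s_1,s_2\le n$, $s_1+s_2>0$ and $m\ge0$, then
\begin{equation}\label{prod}
\|fg\|_{B^{s_1+s_2-n+m}}\le C\big(\|f\|_{B^{s_1}}\|g\|_{B^{s_2+m}}+\|f\|_{B^{s_1+m}}\|g\|_{B^{s_2}}\big).
\end{equation}
If $F$ is smooth, $F(0)=0$ and $s>0$, then
\begin{equation}\label{comp}
\|F(f)\|_{\dot B^s_{p,q}}\le C(F,\|f\|_\infty)\|f\|_{\dot B^s_{p,q}} .
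\end{equation}
If $D_tf=g$ and $m\ge0$, then
\begin{gather}
\frac d{dt}\|f\|_{B^{n+m}}\le\|g\|_{B^{n+m}}+C\|u\|_{B^{n+1}}\|f\|_{B^{n+m}}+C\|u\|_{B^{n+1+m}}\|f\|_{B^n},\label{tr1}\\
\|f(t)\|_{B^n_\infty}\le e^{C\|u\|_{L^1_tB^{n+1}}}\Big(\|f(0)\|_{B^n_\infty}+\sup_j2^{jn}\|\Delta_jg\|_{L^1_tL^2}\Big).\label{tr2}
\end{gather}
Finally, if $f_N\to f$ weakly-$*$ in $L^\infty$, then $\Delta_jf_N\to\Delta_jf$ pointwise, and Fatou's lemma gives
\begin{equation}\label{fatou}
\|\Delta_jf\|_p\le\liminf_N\|\Delta_jf_N\|_p,\qquad
\|f\|_{\dot B^s_{p,q}}\le\liminf_N\|f_N\|_{\dot B^s_{p,q}} .
\end{equation}

The next two lemmas are proved in Appendix A.
The first is a variant of Danchin's estimates for variable coefficients \cite{Da07}.
It requires smallness only in $B^n_\infty$, which allows $b$ to be far from $1$, and its constant does not depend on the length of the time interval.

\begin{lem}[Maximal regularity]\label{mr}
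There is $c_*=c_*(d)>0$ with the following property.
Let $I=[t_0,t_1]$, $\gamma>0$, $s\in\{n-2,n-1\}$ and $a,f,g\in C(I;\cS)$.
Suppose that $\partial_tf-\gamma b\Delta f=g$, where $b=1+a\ge\beta_0>0$, and that
\begin{equation}\label{osc}
\|a(t)\|_{B^n_\infty}\le c_*\inf_xb(t,x)\qquad\text{for all }t\in I .
\end{equation}
Then, with $C=C(d,\gamma,\beta_0)$,
\begin{align*}
\|f\|_{E^s(I)}&\le C\big(\|f(t_0)\|_{B^s}+\|g\|_{L^1(I;B^s)}\big),\\
\|f\|_{E^{s+3}(I)}&\le C\big(\|f(t_0)\|_{B^{s+3}}+\|g\|_{L^1(I;B^{s+3})}
+\|a\|_{L^\infty(I;B^{n+3})}\|f\|_{L^1(I;B^{s+2})}\big).
\end{align*}
\end{lem}

By uniqueness, radially symmetric data give radially symmetric solutions. For these, $u$ is an odd gradient field, so $\cL u=\nu\Delta u$.

\begin{lem}[Continuation]\label{cont}
Consider a radially symmetric smooth solution on $I=[0,T)$, $T<\infty$.
If \eqref{osc} holds on $I$, if $b$ and $1/b$ are bounded, and if
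\[
\|a\|_{L^\infty(I;B^n)}+\|u\|_{E^{n-1}(I)}+\|\vt\|_{E^{n-2}(I)}<\infty,
\]
then $T^*>T$.
\end{lem}

\section{Proof of Theorem \ref{T2}}

Fix a radial $\psi\in\cS$ with $\widehat\psi\ge0$, $\operatorname{supp}\widehat\psi\subset\{1\le|\xi|\le2\}$ and $\psi(0)=1$.
For $L\in\R$ and $K\in\mathbb N$ we take
\[
u_0^K=\frac{\nu L}K\sum_{k=1}^K\nabla\psi_k,\qquad\psi_k(x)=\psi(2^{-k}x),\qquad T_K=K4^K .
\]
The $k$-th term has frequencies of size $2^{-k}$ and $\|\nabla\psi_k\|_1=C2^{k(d-1)}$. Hence
\begin{equation}\label{small}
\|u_0^K\|_{\dot B^{d-1}_{1,q}}\le C|L|K^{\frac1q-1},
\end{equation}
with $C$ independent of $L$ and $K$.
In the limit $K\to\infty$, this velocity acts on the density as an exact dilation.

\begin{prop}\label{main}
There is $\eta=\eta(d)>0$ with the following property.
Let $a_0\in C_c^\infty(\{|x|<1\})$ be radial and $\rho_0=1/(1+a_0)$.
Assume either that $L>0$ and $\|a_0\|_{B^n}\le\eta$, or that $L\in\R$ and $a_0=0$.
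Let $0\le\tau_K\le(KT_K)^{-1}$.
Then, for large $K$, the smooth solution with data $(\rho_0,u_0^K,\tau_K)$ and $\bar\theta=\tau_K$ exists on $[0,T_K]$.
Its density $\rho^K$ is bounded uniformly in $K$, and
\[
\lim_{K\to\infty}\rho^K(T_K,x)=e^L\rho_0(e^{L/d}x)\qquad\text{for every }x\in\R^d .
\]
\end{prop}

We put $\ep=1/K$ and $\tau=\tau_K$, and omit the index $K$ on the solution.
Until the end of the proof of Proposition \ref{main}, $C$ may depend on $L$ and $a_0$ but not on $K$ or on time, while $C_0$ depends only on $d$.
We take $\eta$ so small that $\|a_0\|_\infty\le1/2$.

We begin with the linear flow $U(t)=e^{\nu t\Delta}u_0^K$.
Its $k$-th term has $B^{n-1+s}$ norm at most $C\ep2^{-ks}e^{-c4^{-k}t}$. Therefore
\begin{equation}\label{U1}
\|U\|_{E^{n-1}([0,\infty))}\le C,\qquad
\sup_j2^{jn}\|\Delta_j\dv U\|_{L^1(0,\infty;L^2)}\le C\ep,
\end{equation}
and
\begin{equation}\label{U2}
\|U(t)\|_{B^n}+\int_t^\infty\|U\|_{B^{n+2}}\,ds\le Ch(t),\qquad
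h(t):=\ep\sum_{k=1}^K2^{-k}e^{-c4^{-k}t}.
\end{equation}
Moreover,
\begin{equation}\label{h}
h(0)\le\ep,\qquad\|h\|_{L^2(0,\infty)}^2\le C\ep^2\sum_{k,l=1}^K2^{-|k-l|}\le C\ep .
\end{equation}
By symmetry, $U(t,0)=0$ and $\nabla U(t,0)=\omega(t)\,\mathrm{Id}$ for a scalar $\omega$. Define
\[
\beta(t)=\exp\int_0^t\dv U(s,0)\,ds=\exp\Big(\frac LK\sum_{k=1}^K\big((e^{\nu t\Delta}\psi_k)(0)-1\big)\Big),
\]
so that $\beta'=d\,\omega\beta$.
Since $0\le(e^{\nu t\Delta}\psi_k)(0)\le e^{-\nu4^{-k}t}$, the function $\beta$ lies between $1$ and $e^{-L}$, and $\beta(T_K)\to e^{-L}$.
Since $\widehat\psi\ge0$, we also have
\begin{equation}\label{pos}
\dv U(t,x)\ge\dv U(t,0)\qquad\text{for all }x,\text{ if }L>0 .
\end{equation}

Let $v=u-U$ and $Y(T)=\|v\|_{E^{n-1}_T}+\|\vt\|_{E^{n-2}_T}$. We argue under the hypothesis
\begin{equation}\label{boot}
T<T^*,\qquad T\le T_K,\qquad Y(T)\le\sqrt\ep .
\end{equation}
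Together with \eqref{U1}--\eqref{h}, it gives
\begin{equation}\label{u}
\|u\|_{E^{n-1}_T}\le C,\qquad\|u\|_{L^2_TB^n}\le C\sqrt\ep .
\end{equation}
We split the specific volume as $b=e^\ell+z$, where
\[
D_t\ell=\dv u,\quad\ell(0)=0,\qquad\qquad D_tz=z\dv u,\quad z(0)=a_0,
\]
and we compare $z$ with $A(t,x)=\beta(t)\,a_0(\beta(t)^{-1/d}x)$.

\begin{lem}\label{dens}
Assume \eqref{boot}. If $\eta=\eta(d)$ is small and $K$ is large, then on $[0,T]$
\[
\|b\|_\infty+\|1/b\|_\infty+\|a\|_{B^n}+\|\log b\|_{B^n}\le C,\qquad
\|z-A\|_{B^n}\le C\sqrt\ep,
\]
and \eqref{osc} holds.
\end{lem}

\begin{proof}
By \eqref{u}, $\|\nabla u\|_{L^1_TL^\infty}\le C$. Integration along the flow bounds $\ell$, $b$ and $1/b$ in $L^\infty$.
The bounds in $B^n$ follow from \eqref{tr1} with $m=0$, \eqref{prod}, Gronwall's lemma and \eqref{comp}.
Next, \eqref{tr2}, \eqref{U1} and \eqref{boot} give $\|\ell\|_{B^n_\infty}\le C\sqrt\ep$. Hence, by \eqref{comp},
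\begin{equation}\label{ell}
\|e^\ell-1\|_{B^n_\infty}\le C\sqrt\ep .
\end{equation}
If $a_0=0$, then $z=A=0$, and \eqref{osc} follows from \eqref{ell} and $\inf b\ge1/C$.

Now let $L>0$. Then $A$ is supported in the unit ball and each of its spatial derivatives is bounded uniformly in $t$ and $K$.
It solves $\partial_tA+\omega x\cdot\nabla A=d\,\omega A$. With $\tilde u=u-\omega x$, we obtain
\[
D_t(z-A)=(z-A)\dv u+A\dv\tilde u-\tilde u\cdot\nabla A,\qquad(z-A)(0)=0 .
\]
Write $\tilde u=W+(v-S_0v)$, where $W=(U-\omega x)+S_0v$. The high frequencies satisfy
\[
\|v-S_0v\|_{B^n}+\|v-S_0v\|_{B^{n+1}}\le C\|v\|_{B^{n+1}} .
\]
The field $U-\omega x$ vanishes at the origin together with its gradient, and $S_0v$ vanishes there because it is odd.
Both $U$ and $S_0v$ have frequencies in $\{|\xi|\le1\}$.
Taylor's formula and Bernstein's inequality therefore give, for each fixed $m$,
\[
\|W\|_{C^m(\{|x|\le1\})}\le C\big(\|U\|_{B^{n+2}}+\|v\|_{B^{n+1}}\big).
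\]
We use $H^{m-1}\subset B^n$, with $m>n+1$, for the terms containing $W$, and \eqref{prod} for the others. By \eqref{U2} and \eqref{h},
\[
\|A\dv\tilde u-\tilde u\cdot\nabla A\|_{L^1_TB^n}\le C(\ep+Y(T))\le C\sqrt\ep .
\]
Now \eqref{tr1} and Gronwall's lemma yield $\|z-A\|_{B^n}\le C\sqrt\ep$.

The norm of $B^n$ is invariant under dilations up to a constant, so $\|A(t)\|_{B^n}\le C_0\eta\beta(t)$.
Since $a=(e^\ell-1)+(z-A)+A$, we get
\[
\|a(t)\|_{B^n_\infty}\le C_0\eta\,\beta(t)+C\sqrt\ep .
\]
On the other hand, integrating $D_t\log b=\dv U+\dv v$ along the flow and using \eqref{pos},
\[
\inf_xb(t,x)\ge\tfrac12\beta(t)e^{-C_0Y(T)}\ge\tfrac14\beta(t)
\]
for large $K$. Choose $\eta$ with $C_0\eta\le c_*/8$. As $\beta\ge e^{-L}$, \eqref{osc} holds for large $K$.
\end{proof}

The factor $\beta(t)$ appears on both sides of \eqref{osc}. This is why $\eta$ does not depend on $L$.

\begin{lem}\label{vel}
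If \eqref{boot} holds and $K$ is large, then $Y(T)\le C\ep$.
\end{lem}

\begin{proof}
The functions $\vt$ and $v$ vanish at $t=0$ and solve
\begin{align*}
\partial_t\vt-\kappa b\Delta\vt&=b\,Q(u)-u\cdot\nabla\vt-(\tau+\vt)\dv u,\\
\partial_tv-\nu b\Delta v&=\nu a\Delta U-u\cdot\nabla u-\nabla\vt+(\tau+\vt)\nabla\log b .
\end{align*}
By Lemma \ref{dens}, Lemma \ref{mr} applies to both equations.
As $d\ge3$, we may use \eqref{prod} with $s_1+s_2=2n-2$. Together with \eqref{u} and $\tau T\le\ep$, this gives
\[
\|\vt\|_{E^{n-2}_T}\le C\big(\|u\|_{L^2_TB^n}^2+\|u\|_{L^2_TB^n}\|\vt\|_{L^2_TB^{n-1}}+\tau T\|u\|_{L^\infty_TB^{n-1}}\big)\le C\ep .
\]
The last three terms in the equation for $v$ are bounded in $L^1_TB^{n-1}$ by
\[
C\big(\|u\|_{L^2_TB^n}^2+\|\vt\|_{L^1_TB^n}+\tau T\big)\le C\ep .
\]
It remains to estimate $a\Delta U$, in which neither factor is small in its critical norm.
From $\partial_ta=b\dv u-u\cdot\nabla a$, \eqref{prod} and Lemma \ref{dens},
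\[
\|a(t)\|_{B^{n-1}}\le C+C\int_0^t\|u\|_{B^n}\,ds .
\]
Therefore, by \eqref{prod}, Fubini's theorem, \eqref{U2}, \eqref{h} and \eqref{u},
\[
\|a\Delta U\|_{L^1_TB^{n-1}}\le C\int_0^T\|a\|_{B^{n-1}}\|U\|_{B^{n+2}}\,dt
\le Ch(0)+C\int_0^T\|u(s)\|_{B^n}h(s)\,ds\le C\ep .
\]
Lemma \ref{mr} gives $\|v\|_{E^{n-1}_T}\le C\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The function $Y$ is continuous, $Y(0)=0$, and $C\ep<\sqrt\ep$ for large $K$.
By Lemma \ref{vel}, $Y(T)\le C\ep$ for all $T\le T_K$ with $T<T^*$.
Lemmas \ref{dens} and \ref{cont} then show that $T^*>T_K$ and that $\rho^K\le C$.

Fix $x$, and let $X(t)$ be the trajectory of $u$ with $X(T_K)=x$.
Since $u(t,0)=0$ and $\|\nabla u\|_{L^1_{T_K}L^\infty}\le C$, we have $|X(t)|\le C|x|$. Thus
\begin{align*}
|\ell(T_K,x)-\log\beta(T_K)|
&\le\int_0^{T_K}\big(|\dv U(t,X(t))-\dv U(t,0)|+\|\dv v\|_\infty\big)dt\\
&\le C|x|\,\|U\|_{L^1(0,\infty;B^{n+2})}+CY(T_K)\le C(1+|x|)\ep .
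\end{align*}
As $\|z-A\|_\infty\to0$ and $\beta(T_K)\to e^{-L}$, we conclude that
$b(T_K,x)\to e^{-L}\big(1+a_0(e^{L/d}x)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a nonzero radial $\varphi\in C_c^\infty(\{|x|<1\})$. For large $N$ set
\[
\rho_0=1+N^{-1}\varphi,\qquad L=2\log N .
\]
Then $a_0=1/\rho_0-1$ satisfies $\|a_0\|_{B^n}\le\eta$.
Let $\alpha_K$ be a power of $2$ with $\alpha_K^2\ge(1+\bar\theta)KT_K$, and put $\tau_K=\alpha_K^{-2}\bar\theta$.
By Proposition \ref{main} and \eqref{fatou},
\[
\liminf_{K\to\infty}\|\rho^K(T_K)\|_{\dot B^0_{\infty,\infty}}
\ge e^L\|\rho_0(e^{L/d}\,\cdot)\|_{\dot B^0_{\infty,\infty}}\ge cN,
\]
where $c>0$ is independent of $N$.
Choose $K\ge N$ such that $\|\rho^K(T_K)\|_{\dot B^0_{\infty,\infty}}\ge cN/2$, and apply \eqref{scale} with $\alpha=\alpha_K$.
The rescaled solution has initial temperature $\bar\theta$, and the final time becomes $\alpha_K^{-2}T_K\le1/N$.
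The critical norms are unchanged, so \eqref{small} gives
\[
\|\rho_{0,N}-1\|_{\dot B^d_{1,1}}+\|u_{0,N}\|_{\dot B^{d-1}_{1,q}}\le CN^{-1}+CN^{\frac1q-1}\log N\to0
\]
for every $q>1$.
For the last assertion take $a_0=0$ and $L=\pm2\log N$. Then $\rho^K(T_K,0)\to N^{\pm2}$ as $K\to\infty$, and we rescale in the same way.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T1}}

Let $g\in\cS$ be real-valued with $\widehat g\in C_c^\infty$, and let $e_2$ be the second coordinate vector. We take
\[
u_{0,N}(x)=g(x)\sin(Nx_1)\,e_2 .
\]
For large $N$ its frequencies are of size $N$. Hence, with $C$ independent of $g$,
\begin{equation}\label{data}
\|u_{0,N}\|_{\dot B^{d/p-1}_{p,1}}\le CN^{\frac dp-1}\|g\|_p .
\end{equation}

\begin{prop}\label{heat}
For large $N$, the smooth solution with data $(1,u_{0,N},\bar\theta)$ exists on $[0,N^{-2}]$, and
$\theta_N(N^{-2})-\bar\theta\to\frac14(1-e^{-2\mu})g^2$ weakly-$*$ in $L^\infty$.
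\end{prop}

\begin{proof}
Let $\ep=1/N$. By \eqref{scale}, we may solve \eqref{sys} on $[0,1]$ with $\bar\theta$ replaced by $\tau=\ep^2\bar\theta$ and with data $a_0=\vt_0=0$, $u_0=U(0)$, where now
\[
U(t,x)=\ep e^{-\mu t}g(\ep x)\sin x_1\,e_2 .
\]
The constants below may depend on $g$ and $\bar\theta$.
We have $\partial_tU-\cL U=O(\ep^2)$ in every $W^{m,\infty}$.

Let $\cB^s$ be the nonhomogeneous Besov space $B^s_{\infty,1}$. It is an algebra for $s>0$, and $\cB^1\subset W^{1,\infty}$.
For $T\le1$ put $\|f\|_F=\|f\|_{L^\infty_T\cB^1}+\|f\|_{L^1_T\cB^3}$, which controls $\|f\|_{L^2_T\cB^2}$. We use the standard estimates
\[
\|f\|_F\le C\big(\|f(0)\|_{\cB^1}+\|(\partial_t-\mathcal A)f\|_{L^1_T\cB^1}\big),\qquad\mathcal A=\kappa\Delta\text{ or }\cL,
\]
and $\|a\|_{L^\infty_T\cB^2}\le e^{C\|u\|_{L^1_T\cB^2}}\|D_ta\|_{L^1_T\cB^2}$; see \cite[Chapters 2 and 3]{BCD}.
The symbol of $\cL$ is a polynomial, so low frequencies cause no difficulty in $L^\infty$.

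Set $\cN=\|a\|_{L^\infty_T\cB^2}+\|u\|_F+\|\vt\|_F$. As long as $\cN$ is below a small constant, \eqref{sys} gives in turn
\[
\|\vt\|_F\le C(\cN^2+\tau\cN),\qquad
\|u-U\|_F\le C(\ep^2+\cN^2+\tau\cN),\qquad
\|a\|_{L^\infty_T\cB^2}\le C\|u\|_F .
\]
Since $\|U\|_F\le C\ep$, a continuity argument yields $\cN\le C\ep$ and then $\|\vt\|_F+\|u-U\|_F\le C\ep^2$.
By Proposition \ref{local} the solution exists on $[0,1]$.

Inserting these bounds into the third equation of \eqref{sys}, we find, with errors in $L^1(0,1;L^\infty)$,
\[
\partial_t\vt-\kappa\Delta\vt=Q(U)+O(\ep^3)
=\frac\mu2\ep^2e^{-2\mu t}g(\ep x)^2(1+\cos2x_1)+O(\ep^3).
\]
Let $c_0'=\frac\mu2e^{-2\mu t}$ and $c_1'+4\kappa c_1=\frac\mu2e^{-2\mu t}$, with $c_0(0)=c_1(0)=0$.
Then $\ep^2g(\ep x)^2(c_0(t)+c_1(t)\cos2x_1)$ solves the same equation up to $O(\ep^3)$.
By the maximum principle it differs from $\vt$ by $O(\ep^3)$. In the original variables,
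\[
\theta_N(N^{-2},x)-\bar\theta=g(x)^2\big(c_0(1)+c_1(1)\cos2Nx_1\big)+O(N^{-1})
\]
uniformly in $x$. Since $c_0(1)=\frac14(1-e^{-2\mu})$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{heat} and \eqref{fatou}, in every homogeneous Besov norm,
\begin{equation}\label{low}
\liminf_{N\to\infty}\|\theta_N(N^{-2})\|\ge\tfrac14(1-e^{-2\mu})\|g^2\| .
\end{equation}
If $p>d$, the right side of \eqref{data} tends to zero for each $g$, whereas $\|g^2\|_{\dot B^{-2}_{\infty,\infty}}$ can be made as large as we wish.
A diagonal choice of $g$ and $N$ proves (i).

For (ii), fix a real $f\in\cS$ with $\widehat f\in C_c^\infty$ and $\Delta_0(f^2)\ne0$, and set
\[
g_R(x)=\sum_{k=1}^J2^kf\big(2^k(x-kRe_1)\big).
\]
As $R\to\infty$, we have $\|g_R\|_d^d\to J\|f\|_d^d$, and $g_R(\cdot+kRe_1)^2\to4^kf(2^k\cdot)^2$ boundedly and pointwise.
By \eqref{fatou},
\[
\liminf_{R\to\infty}2^{-k}\|\Delta_k(g_R^2)\|_d\ge\|\Delta_0(f^2)\|_d\qquad(1\le k\le J).
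\]
Thus $\|g_R^2\|_{\dot B^{-1}_{d,q}}\ge cJ^{\frac1q-\frac2d}\|g_R\|_d^2$ for large $R$, with $c$ independent of $J$.
As $q<d/2$, a multiple $g$ of $g_R$ has $\|g\|_d$ as small and $\|g^2\|_{\dot B^{-1}_{d,q}}$ as large as we wish, provided $J$ is large.
Now (ii) follows from \eqref{data} and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $q>1$, then $X_{1,q}\subset X_{p,q}\subset X_{\infty,\infty}$, and Theorem \ref{T2} gives norm inflation.
If $q=1$ and $p\ge d$, we apply Theorem \ref{T3}.

Let $q=1$ and $1\le p<d$. The product maps $\dot B^{s_1}_{p,1}\times\dot B^{s_2}_{p,1}$ into $\dot B^{s_1+s_2-d/p}_{p,1}$ if $s_1,s_2\le d/p$ and $s_1+s_2>\max\{0,2d/p-d\}$.
Since $p<d$ and $d\ge3$, this allows $s_1+s_2\ge2d/p-2$, which covers all products in \eqref{sys}.
For a smooth solution on $[0,T]$ let
\[
\cN(T)=\|(a,u,\vt)\|_{L^\infty_TX_{p,1}}+\|u\|_{L^1_T\dot B^{d/p+1}_{p,1}}+\|\vt\|_{L^1_T\dot B^{d/p}_{p,1}} .
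\]
This is finite because $\cS\subset\dot B^{d/p-2}_{p,1}$.
Apply the estimates for the heat equation to $\vt$, for the Lam\'e system to $u$, and for the transport equation to $a$, in this order.
As long as $\cN(T)$ is small, they give
\[
\cN(T)\le C\big(\cN(0)+\cN(T)^2+\bar\theta T\cN(T)\big).
\]
By continuity, $\cN(T)\le2C\cN(0)$ whenever $\cN(0)$ and $\bar\theta T$ are small.
The norms of $a$ and $\rho-1$ in $\dot B^{d/p}_{p,1}$ are comparable when one of them is small, so norm inflation does not occur.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $\chi\in C_c^\infty$ be nonnegative and equal to $1$ on the unit ball.
Choose $\sigma$ with $1/q<\sigma<\min\{1,2/q\}$, and let $\delta>0$ be arbitrary. We take
\[
u_0=\nabla\Psi_0,\qquad\Psi_0(x)=-\delta\sum_{k\ge1}k^{-\sigma}\chi(2^kx).
\]
Since $2^{jd}\|\Delta_j[\chi(2^k\cdot)]\|_1\le C2^{-|j-k|}$ and $\{k^{-\sigma}\}\in\ell^q$, we have $\|u_0\|_{\dot B^{d-1}_{1,q}}\le C\delta$.
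Also $\Psi_0\in L^p$ for all $p<\infty$, and
\begin{equation}\label{Psi0}
-\Psi_0(x)\ge\delta J^{1-\sigma}\qquad\text{for }0<|x|\le2^{-J},\ J\in\mathbb N .
\end{equation}

Suppose that a solution as in Theorem \ref{T4} exists. By Bernstein's inequality we may increase $p$, so we assume $p>d$.
Constants may depend on the solution, and all time norms are taken on $(0,T)$.
Write $u_k=\Delta_ku$ and $w_k(t)=2^{kd/p}\|u_k(t)\|_p$. There is $\{c_k\}\in\ell^q$ with
\begin{equation}\label{w}
\|w_k\|_{L^\infty}\le2^kc_k,\qquad\|w_k\|_{L^1}\le2^{-k}c_k .
\end{equation}
For $p\le r<\infty$ this gives $\|u_k\|_{L^2L^r}\le C2^{-kd/r}\min\{1,2^k\}$, so $\sum_ku_k$ converges absolutely in $L^2L^r$.
In the same way $\nabla u$ and $\theta-\bar\theta$ belong to $L^1L^p$.
Moreover $\rho-1\in L^\infty L^p$: for the high frequencies this follows from the assumed regularity, and for the low frequencies from $\rho-1=-\dv\int_0^t\rho u\,ds$.
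Hence
\[
\Pi:=\rho\theta-\bar\theta\in L^1L^p,\qquad\Pi\ge-\bar\theta .
\]

We use the commutator lemma of DiPerna--Lions \cite{DL}.
Let $u\in L^1W^{1,p}$ and $f\in L^\infty L^p_{\rm loc}$, and suppose that $D_tf=S\in L^1_{\rm loc}$, where $u\cdot\nabla f$ means $\dv(uf)-f\dv u$.
Then the spatial mollifications of $f$ solve the same equation up to an error that tends to zero in $L^1_{\rm loc}$.
Consequently, for $\Phi\in C^1$ with bounded derivative,
\begin{equation}\label{ren}
D_t\Phi(f)=\Phi'(f)S,\qquad
\partial_t(\rho\Phi(f))+\dv(\rho u\Phi(f))=\rho\Phi'(f)S,
\end{equation}
with the corresponding initial values. In particular, $D_t\log\rho=-\dv u$.

Let $\cR_{ij}=\partial_i\partial_j\Delta^{-1}$. Summing over repeated component indices, we define
\[
\Psi(t)=\Psi_0+\int_0^t\big(\nu\dv u-\Pi-\cR_{ij}(\rho u^iu^j)\big)\,ds\in C([0,T];L^p).
\]
Applying $\cR$ to the momentum equation gives $\partial_i\Psi=\cR_{ij}(\rho u^j)\in L^2(L^p\cap L^{2p})$.
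Thus $\Psi(t)\in W^{1,p}\subset L^\infty$ for almost every $t$, and $G=\nu\log\rho+\Psi$ satisfies
\begin{equation}\label{G}
D_tG=-\Pi+\cC,\qquad G(0)=\Psi_0,\qquad\cC=[u^i,\cR_{ij}](\rho u^j).
\end{equation}
We have $\cC=\sum_{k,l}\cC_{kl}$ in $L^1L^p$, where $\cC_{kl}=[u_k^i,\cR_{ij}](\rho u_l^j)$.
For $J\in\mathbb N$, let $\cC^{\le J}$ and $\cC^{>J}$ be the sums over $l\le J$ and $l>J$.

\begin{lem}\label{comm}
As $J\to\infty$,
\[
\|\cC^{\le J}\|_{L^1L^\infty}=O\big(J^{\max\{0,1-2/q\}}\big),\qquad
\|\cC^{>J}\|_{L^1L^p}=o(2^{-Jd/p}).
\]
\end{lem}

\begin{proof}
The kernel of $\cR_{ij}$ is $O(|y|^{-d})$, and $\|u_k\|_\infty+2^{-k}\|\nabla u_k\|_\infty\le Cw_k$. Hence
\[
|\cC_{kl}(x)|\le Cw_k\int|y|^{-d}\min\{1,2^k|y|\}\,|u_l(x-y)|\,dy\le C(1+|k-l|)w_kw_l .
\]
Here we used $\|u_l\|_\infty$ on $|y|\le2^{-l}$ and H\"older's inequality with $\|u_l\|_p$ on $|y|>2^{-l}$.
The boundedness of $\cR_{ij}$ on $L^p$ gives $\|\cC_{kl}\|_p\le C2^{-ld/p}w_kw_l$. By \eqref{w},
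\[
\int_0^Tw_kw_l\,dt\le c_kc_l\min\{2^{-|k-l|},T2^{k+l}\}.
\]
The minimum is at most $C2^{l/2}2^{-|k-l|/2}$, so the terms with $l\le0$ have a finite sum in $L^1L^\infty$.
Put $\tilde c_l=\sum_k(1+|k-l|)2^{-|k-l|}c_k$; this sequence belongs to $\ell^q$. Then
\[
\|\cC^{\le J}\|_{L^1L^\infty}\le C+C\sum_{l=1}^Jc_l\tilde c_l,\qquad
\|\cC^{>J}\|_{L^1L^p}\le C\sum_{l>J}2^{-ld/p}c_l\tilde c_l .
\]
The first claim follows from H\"older's inequality, and the second from $c_l\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $M\ge1+\nu\|\log\rho\|_\infty$ so large that $\|G(t)\|_\infty\le M$ for all $t$ in a set $Z\subset(0,T)$ of positive measure. Put
\[
\Lambda(t)=M+\int_t^T\big(\|\cC^{\le J}(s)\|_\infty+\bar\theta\big)\,ds,\qquad H=-G-\Lambda(t).
\]
By \eqref{G} and $\Pi\ge-\bar\theta$, we have $D_tH\ge-\cC^{>J}$.
The set $\{H(t)>0\}$ is contained in $\{|\Psi(t)|>1\}$, so its measure is bounded uniformly in $t$.

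Let $\Gamma$ be smooth and nondecreasing, with $\Gamma=0$ on $(-\infty,0]$ and $\Gamma=1$ on $[1,\infty)$.
We apply the second identity in \eqref{ren} to $f=H$ and $\Phi=\Gamma^p$. All its terms are integrable over $(0,T)\times\R^d$.
Thus $y(t)=\int\rho\,\Gamma(H)^p\,dx$ agrees almost everywhere with an absolutely continuous function, whose initial value is $y_0=\int\Gamma(-\Psi_0-\Lambda(0))^p\,dx$.
By H\"older's inequality,
\[
y'\ge-Cy^{1-\frac1p}\|\cC^{>J}\|_p ,
\]
with $C$ independent of $J$. For $t\in Z$ we have $H(t)\le0$, and so $y(t)=0$. It follows that
\[
y_0^{1/p}\le C\|\cC^{>J}\|_{L^1L^p}=o(2^{-Jd/p}).
\]
On the other hand, $1-\sigma>\max\{0,1-2/q\}$.
By \eqref{Psi0} and Lemma \ref{comm}, $-\Psi_0-\Lambda(0)\ge1$ on $\{0<|x|\le2^{-J}\}$ for large $J$.
Hence $y_0^{1/p}\ge c2^{-Jd/p}$, a contradiction.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{mr} and \ref{cont}}

\begin{proof}[Proof of Lemma \ref{mr}]
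Put $\beta(t)=\inf_xb(t,x)$, $\delta(t)=\|a(t)\|_{B^n_\infty}$ and $b_j=1+S_ja$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|\Delta_ja\|_\infty\le C\delta,\qquad\|\nabla b_j\|_\infty\le C2^j\delta .
\end{equation}
Summing over the dyadic blocks, we also get
\[
\|S_ja-e^{4^{-j}\Delta}a\|_\infty\le C\delta\Big(\sum_{k\le j-3}4^{k-j}+\sum_{k>j-3}e^{-c4^{k-j}}\Big)\le C\delta .
\]
The heat kernel is positive, so $1+e^{4^{-j}\Delta}a\ge\beta$. Hence $b_j\ge\beta/2$ if $c_*$ is small.

The block $f_j=\Delta_jf$ solves
\[
\partial_tf_j-\gamma b_j\Delta f_j=\Delta_jg+\gamma R_j,\qquad R_j=\Delta_j(a\Delta f)-S_ja\,\Delta f_j .
\]
For small $c_*$, \eqref{bern} gives
\[
-\int b_jf_j\Delta f_j\,dx\ge\frac\beta2\|\nabla f_j\|_2^2-C2^j\delta\|f_j\|_2\|\nabla f_j\|_2\ge c\beta4^j\|f_j\|_2^2 .
\]
Therefore
\begin{equation}\label{block}
\frac d{dt}\|f_j\|_2+c\gamma\beta4^j\|f_j\|_2\le\|\Delta_jg\|_2+\gamma\|R_j\|_2 .
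\end{equation}
Let $\zeta=\Delta f$ and $m\in\{0,3\}$. With Bony's decomposition, $T_a\zeta=\sum_kS_ka\,\Delta_k\zeta$, we write
\[
R_j=\sum_{|k-j|\le4}\big([\Delta_j,S_ka]\Delta_k\zeta+(S_ka-S_ja)\Delta_j\Delta_k\zeta\big)
+\Delta_jR(a,\zeta)+\Delta_jT_\zeta a .
\]
By \eqref{bern}, the first sum is bounded in $L^2$ by $C\delta\sum_{|k-j|\le4}\|\Delta_k\zeta\|_2$. Since $s+m+n>0$,
\[
\|R(a,\zeta)\|_{B^{s+m}}\le C\|R(a,\zeta)\|_{\dot B^{s+m+n}_{1,1}}\le C\delta\|\zeta\|_{B^{s+m}} .
\]
Since $s<n$, we have $\sum_k2^{k(s-n)}\|S_k\zeta\|_\infty\le C\|\zeta\|_{B^s}$, and so
\[
\|T_\zeta a\|_{B^{s+m}}\le C\|a\|_{B^{n+m}_\infty}\|\zeta\|_{B^s}.
\]
Altogether,
\[
\sum_j2^{j(s+m)}\|R_j\|_2\le C\delta\|f\|_{B^{s+m+2}}+C\|a\|_{B^{n+m}_\infty}\|f\|_{B^{s+2}},
\]
where $C$ depends only on $d$. For $m=0$ the two terms on the right coincide.
Multiply \eqref{block} by $2^{j(s+m)}$ and sum over $j$.
As $\delta\le c_*\beta$, the terms containing $\delta$ are absorbed by the dissipation at each time if $c_*=c_*(d)$ is small.
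Integration in time and $\beta\ge\beta_0$ give both estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
Given $\delta>0$, choose $t_0<T$ so close to $T$ that on $[t_0,T)$
\[
\|u\|_{L^1B^{n+1}}+\|u\|_{L^2B^n}+\|\vt\|_{L^1B^n}+\|\vt\|_{L^2B^{n-1}}+(T-t_0)\le\delta .
\]
For $t_0<t<T$ put
\[
\cN_a=\|a\|_{L^\infty(t_0,t;B^{n+3})},\qquad
\cN_u=\|u\|_{E^{n+2}([t_0,t])},\qquad
\cN_\vt=\|\vt\|_{E^{n+1}([t_0,t])},
\]
and let $\cN$ be their sum.
Apply the second estimate of Lemma \ref{mr} to $\vt$ and $u$, apply \eqref{tr1} with $m=3$ to $a$, and bound the source terms by \eqref{prod} with $m=3$ and by \eqref{comp}. This gives
\[
\cN_\vt\le M_0+C\delta\cN,\qquad
\cN_u\le M_0+C\cN_\vt+C\delta\cN,\qquad
\cN_a\le M_0+C\cN_u+C\delta\cN .
\]
Here $M_0$ depends on the solution at time $t_0$, while $C$ depends only on the coefficients and on the bounds in the hypothesis.
The term $C\cN_\vt$ comes from $\nabla\vt$ and $\vt\nabla\log b$. The term $C\cN_u$ comes from $b\dv u$ and the last term of \eqref{tr1}.
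For small $\delta$ we conclude that $\cN$ is bounded independently of $t$.
Together with the hypothesis, this bounds $(b,1/b,u,\vt)$ in $W^{1,\infty}$ on $[0,T)$, and Proposition \ref{local} applies.
\end{proof}

\section{The barotropic equations}

Let $d\ge2$. Delete the third equation of \eqref{cNS} and replace the pressure $\rho\theta$ by $P(\rho)$, where $P\in C^\infty(0,\infty)$.
Then Theorems \ref{T2} and \ref{T4} remain true with the temperature omitted, after the following changes in the proofs.

A solution with pressure $\tau P$ is mapped by \eqref{scale} to one with pressure $\alpha^2\tau P$. We therefore take $\tau_K=\alpha_K^{-2}$ in Section 3.
The right side of the second equation of \eqref{sys} becomes $\tau\nabla F(a)$, with $F$ smooth and $F(0)=0$.
By \eqref{comp}, this term obeys the same bounds as $\tau\nabla\log b$.
The assumption $d\ge3$ entered Section 3 and Appendix A only through the estimates for $\vt$, which is now absent.
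In Section 5 we take $\Pi=P(\rho)-P(1)\in L^\infty(L^p\cap L^\infty)$ and replace $\bar\theta$ by $\|\Pi\|_\infty$ in the definition of $\Lambda$.

\end{document}
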